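\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\title[Regularity and the Yang-Baxter equation]{A homological characterization of the set-theoretic solutions of the Yang-Baxter equation}
\author{Claude}
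\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite set and $r:X^2\to X^2$ an arbitrary bijection. The relations $u=r(u)$ define a monoid $S(X,r)$ and a quadratic algebra $A(k,X,r)$ over a field $k$. We prove that $r$ is a non-degenerate involutive solution of the Yang-Baxter equation if and only if $A(k,X,r)$ is Noetherian of finite global dimension, if and only if it is an Artin-Schelter regular domain, and if and only if $r$ is non-degenerate and $S(X,r)$ is cancellative. In positive characteristic Artin-Schelter regularity alone suffices. This extends Gateva-Ivanova's characterization of the square-free solutions to all monoids with quadratic relations, and gives a converse to the regularity theorem of Gateva-Ivanova and Van den Bergh. We also show that in positive characteristic every Artin-Schelter regular monoid algebra generated in degree one is a Noetherian domain.
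\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation came to algebra from statistical mechanics, by way of quantum groups. Drinfeld \cite{D} proposed to study those of its solutions which permute a basis. These are the bijections $r:X^2\to X^2$ satisfying the braid relation
\begin{equation}\label{YBE}
r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}
\end{equation}
on $X^3$. Gateva-Ivanova and Van den Bergh \cite{GV} showed that the quadratic algebra of a finite non-degenerate involutive solution is a Noetherian Artin-Schelter regular domain. The groups of such solutions were studied by Etingof, Schedler and Soloviev \cite{ESS}.

One would like to recognize a solution from its algebra. The main theorem of \cite{GI04} does this when $r$ is known to be square-free and involutive. Such a map is a non-degenerate solution if and only if its monoid is of $I$-type, and if and only if, for some ordering of $X$, the ordered monomials form a Poincar\'e-Birkhoff-Witt (PBW) basis of its algebra.

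Further criteria have been found since. For square-free, involutive, non-degenerate $r$ it suffices that the algebra be PBW of finite global dimension \cite{GI12}. For square-free non-degenerate $r$ it suffices that it have the Hilbert series of a polynomial ring \cite{GI21}. For involutive non-degenerate $r$ it suffices that the monoid be cancellative and satisfy the cyclic condition; see Ced\'o, Jespers and Okni\'nski \cite{CJO} for the square-free case and Jespers and Van Campenhout \cite{JV} in general. All these results prescribe the shape of the relations in advance. On the other hand, recent work of Crawford \cite{Cr} and Bhatoy \cite{Bh} traces many four-dimensional regular algebras with binomial relations back to solutions.

The purpose of this paper is to show that nothing need be prescribed. If the algebra of a monoid with quadratic relations is Noetherian of finite global dimension, then the relations come from a non-degenerate involutive solution. We assume neither a PBW basis nor the Koszul property, and nothing about the Hilbert series or the number of relations. The same conclusion holds for Artin-Schelter regular algebras which are not assumed Noetherian, although in characteristic zero we then need the monoid to be cancellative. As an application we determine all Artin-Schelter regular domains with quadratic binomial relations.

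\section{Basic notions and results}

We fix a set $X$ with $n\ge1$ elements and a field $k$, and identify $X^j$ with the set of words of length $j$. \emph{Noetherian} means left and right Noetherian.

\begin{definition}
A \emph{quadratic set} is a pair $(X,r)$, where $r:X^2\to X^2$ is a bijection. We write
\[
r(x,y)=({}^xy,\,x^y)=(\Lcal_x(y),\Rcal_y(x)).
\]
It is \emph{non-degenerate} if all $\Lcal_x$ and $\Rcal_x$ are bijective, \emph{involutive} if $r^2=\mathrm{id}$, and \emph{square-free} if $r(x,x)=(x,x)$ for all $x$. A \emph{solution} is a non-degenerate involutive quadratic set satisfying \eqref{YBE}. We put
\[
S(X,r)=\langle X;\ u=r(u),\ u\in X^2\rangle,\qquad A(k,X,r)=kS(X,r).
\]
\end{definition}

Every monoid defined by relations of the form $xy=zt$ is some $S(X,r)$: let $r$ permute cyclically each class of equal words of length two. More generally, we call a monoid \emph{homogeneous} if it is presented on $X$ by relations $u=v$ with $|u|=|v|\ge2$. Here $|\cdot|$ is the length, which makes the monoid algebra connected graded.

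\begin{definition}
A monoid $S$ generated by $X$ is of \emph{$I$-type} \cite{GV} if there is a bijection $v:\mathbb N^n\to S$ with $v(0)=1$ and
\[
\{v(\alpha+e_1),\dots,v(\alpha+e_n)\}=v(\alpha)X\qquad(\alpha\in\mathbb N^n).
\]
A connected graded algebra $A$ is \emph{Artin-Schelter regular} \cite{AS}, or briefly \emph{regular}, if it has polynomial growth and finite global dimension $d$, and $\Ext^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.
\end{definition}

\begin{fact}[\cite{GV}, \cite{JO}]\label{factI}
The left and right versions of the $I$-type condition are equivalent, and they hold if and only if $S=S(X,r')$ for a solution $r'$. In this case $kS$, and every twisted monoid algebra $k^\tau S$, is a Noetherian, Koszul, regular domain of global dimension $n$.
\end{fact}

\begin{fact}\label{factPI}
Let $S$ be homogeneous. If $kS$ is Noetherian of finite global dimension, then it is a domain satisfying a polynomial identity.
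\end{fact}

Indeed, a connected graded Noetherian algebra of finite global dimension has finite Gelfand-Kirillov dimension \cite{StZ}. A Noetherian algebra of a homogeneous monoid with finite Gelfand-Kirillov dimension is PI \cite[Theorem 3.1]{GJO}. Finally, a connected graded Noetherian PI algebra of finite global dimension is a domain \cite{SZ}.

\begin{maintheorem}\label{main}
Let $X$ be a finite nonempty set, $r:X^2\to X^2$ an arbitrary bijection, and $k$ an arbitrary field. Put $S=S(X,r)$ and $A=A(k,X,r)$. The following conditions are equivalent.
\begin{enumerate}
\item\label{m1} $(X,r)$ is a non-degenerate involutive solution of the Yang-Baxter equation.
\item\label{m2} $S$ is of $I$-type.
\item\label{m3} $A$ is Noetherian and has finite global dimension.
\item\label{m4} $A$ is Artin-Schelter regular and, if $\operatorname{char}k=0$, $S$ is cancellative.
\item\label{m5} $(X,r)$ is non-degenerate and $S$ is cancellative.
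\end{enumerate}
\end{maintheorem}

What is new is that each of (\ref{m3}), (\ref{m4}) and (\ref{m5}) implies (\ref{m1}). When $r$ is square-free and involutive, the skew-polynomial and PBW conditions of \cite{GI04} may be added to the list.

\begin{corollary}\label{cor}
\begin{enumerate}
\item A finite quadratic set is a solution if and only if $A(k,X,r)$ is Artin-Schelter regular for every field $k$.
\item A finite non-degenerate involutive quadratic set is a solution if and only if $A(k,X,r)$ has finite global dimension for some field $k$.
\end{enumerate}
\end{corollary}

For monoid algebras, the second part removes the PBW and square-free hypotheses from the criterion of \cite{GI12}. Similarly, condition (\ref{m5}) removes the cyclic condition and involutivity from the criterion of \cite{CJO}, \cite{JV}.

\begin{example}
None of the following monoids is of $I$-type.

(i) The algebra of $\langle x,y;\ yx=xx\rangle$ is isomorphic to $k\langle x,z\rangle/(zx)$. It has global dimension $2$ and Hilbert series $(1-t)^{-2}$. So the Noetherian condition cannot be dropped from (\ref{m3}).

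(ii) The commutative algebra $k[x,y,z]/(xz-y^2)$ is a Noetherian domain. So finite global dimension cannot be dropped from (\ref{m3}), nor non-degeneracy from (\ref{m5}).

(iii) The algebra of $\langle x,y;\ x^2y=yx^2,\ y^2x=xy^2\rangle$ is Noetherian and regular of dimension $3$. So the relations have to be quadratic.
\end{example}

Sections \ref{seccyclic}, \ref{seccone} and \ref{secregular} treat conditions (\ref{m5}), (\ref{m3}) and (\ref{m4}), and are independent of one another. Section \ref{secequiv} completes the proof of the Main Theorem, and Section \ref{secbinomial} allows coefficients in the relations. We have not been able to remove the proviso in (\ref{m4}), and we leave it as a conjecture.

\begin{conjecture}
In characteristic zero too, regularity of $A(k,X,r)$ implies that $(X,r)$ is a solution.
\end{conjecture}

\section{Cancellation and the cyclic condition}\label{seccyclic}

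In this section we show that cancellation forces a form of the cyclic condition of \cite{GI04}, and deduce the braid relation from it.

\begin{theorem}\label{cancel}
If $(X,r)$ is non-degenerate and $S=S(X,r)$ is cancellative, then $(X,r)$ is a solution.
\end{theorem}

We keep these hypotheses throughout the section, assume $n\ge2$, and put $N=n!$. For $y\in X$ and a word $w=a_1\cdots a_j$, set $y_0=y$ and $r(y_{i-1},a_i)=(b_i,y_i)$. Write ${}^yw=b_1\cdots b_j$ and $y^w=y_j$, so that $yw=({}^yw)\,y^w$ in $S$. By non-degeneracy, $w\mapsto{}^yw$ permutes $X^j$ and $y\mapsto y^w$ permutes $X$.

For a word $v$, put $\tau_v(y)=y^w$, where $w$ is determined by ${}^yw=v$. If $v$ is a letter, then $\tau_v$ is a permutation, because $r$ maps $\{(y,a):{}^ya=v\}$ bijectively onto $\{v\}\times X$. In general $\tau_v$ is the composite of the permutations attached to the letters of $v$. Hence, for all words $v,w$,
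\begin{equation}\label{period}
y^{w^N}=y,\qquad \tau_{v^N}(y)=y.
\end{equation}

Let $Tx=\Lcal_x^{-1}(x)$. By cancellation $r(x,Tx)=(x,Tx)$, and this is the only fixed pair beginning with $x$. The map $T$ is a permutation, since $x=\Rcal_{Tx}^{-1}(Tx)$. Call a word \emph{straight} if it has the form $x\,(Tx)\,(T^2x)\cdots$. A word is straight if and only if no other word is equal to it in $S$. Let $p_x$ be the straight word of length $N^2$ beginning with $x$. It is an $N$-th power, it ends with $T^{-1}x$, and its powers are straight.

\begin{lemma}\label{cyclic}
For $y,a\in X$ and $x={}^ya$ we have ${}^y(p_a)=p_x$ as words, and $y\,p_a=p_x\,y$ in $S$.
\end{lemma}

\begin{proof}
Let $u$ be the word with ${}^yu=p_x$. It begins with $a$, and $yu=p_xy$ in $S$ by \eqref{period}. Let $w$ be any word equal to $u$ in $S$. By \eqref{period} again,
\[
{}^y(w^N)\,y=y\,w^N=y\,u^N=p_x^N\,y .
\]
Thus ${}^y(w^N)=p_x^N$ in $S$, and hence as words. Comparing prefixes gives ${}^yw=p_x$, so $w=u$. Therefore $u$ is straight, and $u=p_a$.
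\end{proof}

\begin{proof}[Proof of the theorem]
The mirror image of Lemma \ref{cyclic} reads $p_{Ta}\,y=y\,p_{T(a^y)}$. Comparing it with the lemma and cancelling $y$, we get
\begin{equation}\label{lri}
\Lcal_yT\Rcal_y=T\qquad(y\in X).
\end{equation}
Let $r(y,a)=(b,t)$. The second letters of ${}^y(p_a)=p_b$ give $\Lcal_t(Ta)=Tb$, while \eqref{lri} gives $\Lcal_t(T(b^t))=Tb$. Hence $b^t=a$. Now $ya=bt=({}^bt)\,a$ in $S$, so ${}^bt=y$. Thus $r$ is involutive.

If $xy=zt$ in $S$, then Lemma \ref{cyclic} gives
\[
p_{\Lcal_x\Lcal_y(a)}\,xy=xy\,p_a=p_{\Lcal_z\Lcal_t(a)}\,zt,
\]
so $\Lcal_x\Lcal_y=\Lcal_z\Lcal_t$. We finish in the standard way, cf.\ \cite{ESS}. By the last identity and involutivity, the bijection $(x,y,z)\mapsto(x,\Lcal_x(y),\Lcal_x\Lcal_y(z))$ of $X^3$ conjugates $r_{12}$ and $r_{23}$ to the transpositions of adjacent coordinates. This proves \eqref{YBE}.
\end{proof}

\section{The cone of $S(X,r)$ and the $I$-structure}\label{seccone}

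In this section we construct an $I$-structure from the facets of a polyhedral cone.

\begin{theorem}\label{noeth}
If $A=A(k,X,r)$ is Noetherian of finite global dimension, then $S=S(X,r)$ is of $I$-type.
\end{theorem}

Labelling arrows by facets is familiar from toric orders and dimer models \cite{Br}, and the integrality of multiplicities used in Lemma \ref{thin} is a device of \cite{ATV}. Finite global dimension will give each generator a single label. The quadratic relations will then force the cone to be simplicial.

By Fact \ref{factPI}, $A$ is a Noetherian PI domain. Hence $S$ is cancellative and has a group of quotients $G=SS^{-1}$, and $kG$ is a PI domain. In particular $G$ is torsion-free. The FC-centre of a group with PI group algebra has finite index, and a torsion-free FC-group is abelian \cite[Chapters 4 and 5]{Pa}. So $G$ has a normal subgroup $L\cong\mathbb Z^d$ of finite index, with $d\ge1$. The length extends to a homomorphism $G\to\mathbb Z$. We write $g\le h$ if $h\in gS$. Any two elements of $G$ have a common upper bound.

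\begin{lemma}\label{cone}
One can choose $L$ so that $S\cap L=C\cap L$, where $C\subset L\otimes\mathbb R$ is a pointed rational polyhedral cone of dimension $d$, invariant under conjugation by $G$.
\end{lemma}

\begin{proof}
Put $B=S\cap L$. The right ideal of $S$ generated by $B\setminus\{1\}$ is generated by finitely many of these elements. By induction on the length they generate the monoid $B$. Let $C$ be the cone which they span. It is pointed because they have positive length. If $e=[G:L]$ and $st^{-1}\in L$, with $s,t\in S$, then $st^{-1}=(st^{e-1})(t^e)^{-1}\in BB^{-1}$. So $\dim C=d$.

Let $b\in B$ and $t\in S$. The right ideal $\bigcup_j b^jtS$ is finitely generated, so $b^it\in b^jtS$ for some $i>j$. Then $t^{-1}b^{i-j}t\in B$. Hence $t^{-1}Ct\subseteq C$, and equality holds because conjugation by $t$ has finite order on $L$.

The monoid $C\cap L$ is finitely generated, so there is $N\geq1$ with $a^N\in B$ for all $a\in C\cap L$. Replace $L$ by $\{a^N:a\in L\}$.
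\end{proof}

\begin{notation}
Put $B=S\cap L=C\cap L$. Let $F_1,\dots,F_m$ be the facets of $C$, and $B_i=F_i\cap L$. Let $\phi_i$ be a nonzero linear form which vanishes on $F_i$ and is nonnegative on $C$. The group $G$ acts on the indices by $gF_ig^{-1}=F_{g(i)}$, and on $\mathbb R^m$ by $g\cdot e_i=e_{g(i)}$. The subgroup $L$ acts trivially. Define
\[
g\preceq_i h\iff g\le bh\ \text{ for some } b\in B_i .
\]
We write $g\prec_ih$ if $g\preceq_ih$ and $h\not\preceq_ig$.
\end{notation}

Each $\preceq_i$ is a preorder containing $\le$, and $h\preceq_ih'$ if and only if $gh\preceq_{g(i)}gh'$. For $a\in L$ and $g\in G$, Lemma \ref{cone} shows that $g\le ag$ if and only if $a\in C$. Multiplying $a$ by high powers of an element in the relative interior of $F_i$, we get
\begin{equation}\label{transl}
g\preceq_i ag\iff\phi_i(a)\ge0 .
\end{equation}
Call a subset of $S$ \emph{thin} if it contains no set of the form $B_jg$.

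\begin{lemma}\label{thin}
Let $x\in X$, and let $J$ be a right ideal with $xS\subseteq J\subseteq S$. Then $S\setminus J$ or $J\setminus xS$ is thin.
\end{lemma}

\begin{proof}
For $Y\subseteq S$ put $H_Y(t)=\sum_{y\in Y}t^{|y|}$, where $0<t<1$. Since $G$ has growth of degree $d$, we have $H_S=O((1-t)^{-d})$ as $t\to1$. The right ideal $kJ$ has a finite resolution by finitely generated graded free modules. So $H_J=fH_S$ with $f\in\mathbb Z[t]$.

The inclusions give $t\le f(t)\le1$. Therefore $f(1)=1$, and the integer $f'(1)$ is $0$ or $1$. Accordingly, one of
\[
H_{S\setminus J}=(1-f)H_S,\qquad H_{J\setminus xS}=(f-t)H_S
\]
is $O((1-t)^{2-d})$. But $B_j$ contains $d-1$ independent elements, so the series of a set containing $B_jg$ is at least a positive multiple of $(1-t)^{1-d}$ near $1$.
\end{proof}

\begin{lemma}\label{colour}
For $g\in G$ and $x\in X$ there is exactly one $i$ with $g\prec_igx$. For this $i$, the relation $g\prec_ih$ implies $gx\preceq_ih$.
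\end{lemma}

\begin{proof}
We may take $g=1$. Suppose $x\preceq_i1$ for all $i$. Translating, we get $x^{j+1}\preceq_ix^j$ for all $i,j$. Choose $e\geq1$ with $x^e\in B$. Then \eqref{transl} gives $\phi_i(x^e)=0$ for all $i$, which is impossible since $C$ is pointed.

So let $1\prec_ix$. The set $J=\{s\in S:1\prec_is\}$ is a right ideal containing $xS$, and $B_i\subseteq S\setminus J$. By Lemma \ref{thin}, every set $B_jg'\subseteq J$ meets $xS$.

If $j\ne i$, choose $a\in B_j$ with $\phi_i(a)>0$. Then $B_ja\subseteq J$ by \eqref{transl}. Hence $B_j$ meets $xS$, that is, $x\preceq_j1$.

If $1\prec_ih$, choose $b\in B_i$ with $bh\in S$. Then $B_ibh\subseteq J$. Hence $B_ih$ meets $xS$, that is, $x\preceq_ih$.
\end{proof}

We call this $i$ the \emph{colour} of the edge $g\to gx$ of the Cayley graph.

\begin{lemma}\label{nu}
There is an injective map $\nu:G\to\mathbb Z^m$ with $\nu(1)=0$ which increases by $e_i$ along each edge of colour $i$. It satisfies
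\begin{equation}\label{cocycle}
\nu(gh)=\nu(g)+g\cdot\nu(h).
\end{equation}
On $L$ its $i$-th coordinate $\nu_i$ is a positive multiple of $\phi_i$.
\end{lemma}

\begin{proof}
Follow a directed path from $g$ to $h$, and record the equivalence classes of its vertices for $\preceq_i$. An edge of another colour does not change the class. By Lemma \ref{colour}, an edge of colour $i$ replaces it by the least class strictly above it. So the number of edges of colour $i$ depends only on $g$ and $h$.

These numbers form a vector $\nu(g,h)$, defined for $g\le h$ and additive under concatenation. Put $\nu(g)=\nu(1,u)-\nu(g,u)$, where $u$ is a common upper bound of $1$ and $g$. By additivity the choice of $u$ does not matter, and $\nu(h)-\nu(g)=\nu(g,h)$. Left multiplication by $g$ turns colour $i$ into colour $g(i)$, which gives \eqref{cocycle}.

In particular $\nu$ is a homomorphism on $L$. For $a\in B$ we have $\nu_i(a)\ge0$, with equality exactly when $a\preceq_i1$, that is, when $a\in B_i$. This proves the last assertion, and shows that $\nu$ is injective on $L$. By \eqref{cocycle}, $\nu^{-1}(0)$ is a subgroup, and the fibres of $\nu$ are its left cosets. It meets $L$ trivially, so it is finite, and therefore trivial.
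\end{proof}

\begin{lemma}\label{square}
For $i\ne j$ the set $\nu(G)$ contains four points $\alpha$, $\alpha+e_i$, $\alpha+e_j$, $\alpha+e_i+e_j$.
\end{lemma}

\begin{proof}
Choose $a\in B_j\setminus B_i$ and $b\in B_i\setminus B_j$, and words representing them. On the path spelled by $ab$, the first edge with colour in $\{i,j\}$ has colour $i$. On the path spelled by $ba$ it has colour $j$. Since $ab=ba$ in $S$, the two words are joined by a sequence of quadratic relations. Each relation replaces two consecutive edges by two edges with the same endpoints, so it either keeps their colours or interchanges them. At some step it must interchange $i$ and $j$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $U\subseteq\mathbb R^m$ be the span of $\nu(L)$, and $\beta$ the orthogonal projection onto $U^\perp$. For $a\in L$, \eqref{cocycle} gives $g\cdot\nu(a)=\nu(gag^{-1})$. So $\beta$ commutes with $G$. It also gives $\nu(ag)=\nu(a)+\nu(g)$, so the set $W=\beta\nu(G)$ is finite.

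The group $G$ acts transitively on $W$ by the isometries $w\mapsto\beta\nu(g)+g\cdot w$. Thus all points of $W$ have the same distance from the centroid $o$ of $W$. Apply this to the four points of Lemma \ref{square}. With $w=\beta\alpha-o$,
\[
0=\|w+\beta e_i+\beta e_j\|^2-\|w+\beta e_i\|^2-\|w+\beta e_j\|^2+\|w\|^2=2\langle\beta e_i,\beta e_j\rangle .
\]
So the vectors $\beta e_i$ are pairwise orthogonal. An interior element $a\in B$ gives a relation $\sum_i\nu_i(a)\beta e_i=0$ with positive coefficients. Hence all $\beta e_i$ vanish, and $\nu(L)$ has finite index in $\mathbb Z^m$.

For each $i$ we can now choose $a\in L$ such that $\nu(a)$ is a positive multiple of $e_i$. Then $a\in C\cap L\subseteq S$, and the first letter $x$ of a word for $a$ has $\nu(x)=e_i$. Since $\nu$ is injective, it maps $X$ bijectively onto $\{e_1,\dots,e_m\}$. So $m=n$, and $\nu(sX)=\nu(s)+\{e_1,\dots,e_n\}$ for all $s\in S$. Therefore $\nu:S\to\mathbb N^n$ is a bijection, and its inverse is an $I$-structure.
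\end{proof}

\section{Artin-Schelter regular monoid algebras}\label{secregular}

Regular algebras are conjectured to be Noetherian domains, cf.\ \cite{ATV}. In this section we prove the following case. The relations need not be quadratic.

\begin{theorem}\label{regular}
Let $S$ be a homogeneous monoid such that $A=kS$ is regular. Suppose that $\operatorname{char}k>0$, or that $S$ is cancellative. Then $A$ is a Noetherian domain.
\end{theorem}

We first localize $A$ to a group algebra. We then lift central elements back to $A$. This rests on Proposition \ref{descent}, which is modelled on Smith theory and on Kaledin's noncommutative Cartier map \cite{Ka}. Finally, local cohomology shows that the localization map is injective.

Let $d\geq1$ be the global dimension of $A$. Let $G$ be the group with the same presentation as $S$, and $\bar S$ the image of $S$ in $G$. Then $A=\bigoplus_{g\in G}A_g$. From now on \emph{degree} and \emph{homogeneous} refer to group or monoid gradings, as opposed to the length.

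\begin{fact}\label{factCY}
\begin{enumerate}
\item The Yoneda algebra $\Ext^*_A(k,k)$ of a regular algebra is Frobenius \cite[Corollary D]{LPWZ}.
\item A regular algebra is \emph{twisted Calabi-Yau} \cite[Lemma 1.2]{RRZ}. That is, it has a finite resolution by finitely generated projective bimodules, $\Ext^i_{A^e}(A,A^e)=0$ for $i\ne d$, and $U=\Ext^d_{A^e}(A,A^e)$ is free on each side on one element $u$. We define the automorphism $\mu=\mu_A$ by $au=u\mu(a)$.
\item If $\alpha$ is a graded automorphism of $A$, then $E=A[t;\alpha]$, where $ta=\alpha(a)t$, is twisted Calabi-Yau of dimension $d+1$, and $\mu_E|_A=\mu\alpha$ \cite[Theorem 0.2]{LWW}.
\end{enumerate}
\end{fact}

We record some consequences of (2). They hold for any connected twisted Calabi-Yau algebra with a group grading in which the generators, all of length one, are homogeneous. First, $\mu$ fixes every central element $z$. Indeed, $z\otimes1-1\otimes z$ is central in $A^e$ and kills $A$, so it kills $U$.

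Next, let $P=A\otimes V_\bullet\otimes A$ be the minimal homogeneous bimodule resolution, so that $V_i\cong\Tor_i^A(k,k)$. Its dual is $A\otimes V_\bullet^*\otimes A$, with $\deg v^*=(\deg v)^{-1}$. A term $s\otimes v'\otimes s'$ of $\partial v$ contributes $s'\otimes v^*\otimes s$ to the differential of $v'^*$. The dual is a minimal resolution of $U$, and so is $P\otimes_AU$. Comparing the two, we may assume that $V_d=kv$, that $V_{d-1}$ has a basis $v_y$ indexed by the generators $y$, and that
\begin{equation}\label{top}
\partial v=\sum_y\bigl(1\otimes v_y\otimes y-\mu(y)\otimes v_y\otimes1\bigr),\qquad
\mu(A_g)=A_{(\deg v)g(\deg v)^{-1}} .
\end{equation}

\begin{lemma}\label{delta}
There is $\Delta\in S$ with $X\Delta=\Delta X$ such that $\deg v=\Delta$. Some power $\delta=\Delta^e$ is central, and $G=S[\delta^{-1}]$. If $g\in G$ is a product of at most $l$ letters of $X^{\pm1}$, then $g\delta^l\in\bar S$. The group $G$ is virtually nilpotent.
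\end{lemma}

\begin{proof}
The bar construction shows that $\Ext^*_A(k,k)$ is an $S$-graded algebra. Let $\Delta$ be the degree of the line $\Ext^d$. The space $\Ext^1$ has a basis with degrees $x\in X$, and it is perfectly paired with $\Ext^{d-1}$ in both orders. Take a homogeneous basis of $\Ext^{d-1}$, with degrees $s_1,\dots,s_n$, and a nonzero term in the determinant of each pairing. We obtain enumerations $x_i$ and $y_i$ of $X$ with $x_is_i=\Delta=s_iy_i$.

Hence $x_i\Delta=\Delta y_i$, and $\delta=\Delta^{n!}$ is central. Every generator divides $\delta$ on both sides, which gives the assertions on $S[\delta^{-1}]$ and $g\delta^l$. The latter shows that $G$ inherits polynomial growth from $S$. So $G$ is virtually nilpotent by Gromov's theorem \cite{Gr}.
\end{proof}

\begin{lemma}\label{modp}
Under the hypotheses of Theorem \ref{regular}, $\mathbb F_pS$ is regular for some prime $p$.
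\end{lemma}

\begin{proof}
Regularity of $kS$ depends only on the prime field. So we may assume that $k=\mathbb Q$ and that $S$ is cancellative. Then $S\subseteq G$ and $\dim A_g\le1$.

The minimal $G$-graded resolution of the trivial module has finitely many free generators. Its differentials are therefore described by a single finite rational matrix. In each degree $g$, the differentials of the resolution and of its $A$-dual are submatrices of this matrix or of its transpose. Choose $p$ so that all nonzero minors are units at $p$. Reduction modulo $p$ then changes none of the ranks. So it preserves exactness of the resolution and the Gorenstein condition.
\end{proof}

\emph{Until the proof of the theorem we take $k=\mathbb F_p$.} We first remove the twist $\mu$ by an Ore extension, as in \cite{GK}. Let $\eps:A\to k$ send every element of $S$ to $1$. Since $\mu(\delta)=\delta$, the map $s\mapsto\eps\mu(s)$ defines a character $\chi:G\to k^\times$. Define an automorphism of $A$ by $\alpha(s)=\chi(s)\mu^{-1}(s)$. Then
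\[
\eps\alpha=\eps,\qquad\alpha(\delta)=\delta,\qquad\alpha(A_g)=A_{\Delta^{-1}g\Delta}.
\]
As $k$ is finite, $\alpha$ has finite order. Choose a torsion-free nilpotent normal subgroup $L\subseteq\ker\chi$ of finite index in $G$. Replace $e$ by a multiple, so that $\alpha^e=1$ and $\delta\in L$.

\begin{notation}
Let $\zeta$ generate an infinite cyclic group, and put
\[
E=A[t;\alpha],\qquad\Gamma=G\times\langle\zeta\rangle,\qquad\Lambda=L\times\langle\zeta\rangle .
\]
We grade $E$ by $\Gamma$, with $\deg t=\Delta^{-1}\zeta$, and put $|t|=1$ and $\eps(t)=1$.
\end{notation}

The element $c=\delta t^e$ is central of degree $\zeta^e$, and $E[c^{-1}]=k\Gamma$. The localization map sends $f\in E_g$ to $\eps(f)g$. Consequently:
\begin{itemize}
\item[$(*)$] two elements of $E_g$ with the same value of $\eps$ become equal after multiplication by a power of $c$.
\end{itemize}
By $(*)$, the elements $\Delta^it^ic^l$ with $0\le i<e$ are central for large $l$. So for all large $j$ there is a central element of degree $\zeta^j$ with $\eps=1$.

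A bimodule resolution of $E$ is given by the cone of a map $E\otimes_AP\otimes_AtE\to E\otimes_AP\otimes_AE$, see \cite[Section 2]{LWW}. Its top generator has degree $\Delta\deg t=\zeta$. By \eqref{top}, $\mu_E$ preserves degrees, so it multiplies $t$ by a scalar. By Fact \ref{factCY}(3), it acts on each $E_g$ by a scalar $\chi(g)$, where $\chi$ is now extended to a character of $\Gamma$. Since $\mu_E$ fixes the centre, $\chi(\zeta)=1$. Thus $\chi$ is trivial on $\Lambda$.

\begin{definition}
An element $a$ of the centre $Z(\Lambda)$ is \emph{liftable} if there are elements $m_g\in E_{g^{-1}ag}$, depending only on the coset $\Lambda g$ of $g\in\Gamma$, such that
\[
\eps(m_g)=1,\qquad f\,m_{gh}=m_g\,f\quad\text{for all } f\in E_h .
\]
\end{definition}

It suffices to check the last identity for $f\in X\cup\{t\}$. A product of liftable elements is liftable. The central elements found above show that $\zeta^j$ is liftable for all large $j$, and $t^e$ shows that $\delta^{-1}\zeta^e$ is liftable.

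We express liftability through Hochschild homology. For $a\in Z(\Lambda)$ let $C_i(a)$ be spanned by the symbols
\[
(g;\,f_0\otimes\dots\otimes f_i),\qquad g\in\Lambda\backslash\Gamma,\quad \deg f_0\cdots\deg f_i=g^{-1}ag,
\]
which are multilinear in the homogeneous elements $f_l\in E$. The \emph{vertices} of such a symbol are $g_l=g\deg f_0\cdots\deg f_{l-1}$, for $0\le l\le i$. For $l\ge1$ the $l$-th face multiplies $f_{l-1}$ and $f_l$. The $0$-th face is $(g_1;f_1\otimes\dots\otimes f_if_0)$, and the degeneracies insert $1$. Rotation of the factors, with $g$ replaced by $g_1$, makes $C(a)$ a cyclic vector space.

For a nonempty free $\Lambda$-set $\Omega$, let $K(\Omega)=k[\Lambda\backslash\Omega^{\bullet+1}]$ be the standard complex. Its homology is $H_*(\Lambda,k)$, and every $\Lambda$-map between such sets induces the identity. There is a simplicial map
\[
\eps:C(a)\to K(\Gamma),\qquad(g;f_0\otimes\dots\otimes f_i)\mapsto\eps(f_0\cdots f_i)\,(g_0,\dots,g_i).
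\]

\begin{lemma}\label{duality}
For $i>d+1$ we have $H_i(C(a))=0$ and $H_i(\Lambda,k)=0$. The map $\eps:H_{d+1}(C(a))\to H_{d+1}(\Lambda,k)$ is nonzero if and only if $a\zeta^{-1}$ is liftable.
\end{lemma}

\begin{proof}
Let $Q=E\otimes V_\bullet\otimes E$ be any homogeneous free bimodule resolution of $E$. Let $C(Q,a)$ be spanned by the symbols $(g,v,m)$, bilinear in $v\in V_\bullet$ and $m\in E$, with $g\in\Lambda\backslash\Gamma$ and $\deg v\deg m=g^{-1}ag$. Let $K(Q)$ be spanned by the symbols $(g,v)$. A homogeneous bimodule map $v\mapsto\sum s\otimes v'\otimes s'$ acts by
\[
(g,v,m)\mapsto\sum(g\deg s,\,v',\,s'ms),\qquad(g,v)\mapsto\sum\eps(ss')\,(g\deg s,\,v').
\]
These actions are functorial and commute with $(g,v,m)\mapsto\eps(m)(g,v)$. So the map $C(Q,a)\to K(Q)$ is independent of $Q$ up to homotopy equivalence.

Since $k\Gamma=E[c^{-1}]$, the identity component of $k\Gamma\otimes_EQ\otimes_Ek\Gamma$ is a free resolution of $k$ for the conjugation action of $\Gamma$. Its $\Lambda$-coinvariants are $K(Q)$, which thus computes $H_*(\Lambda,k)$. For the bar resolution we have $C(Q,a)=C(a)$, and the induced map on homology is $\eps$.

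Now let $Q$ be minimal. It has length $d+1$, which gives the vanishing. By \eqref{top} for $E$, a top chain $\sum_g\chi(g)(g,v,m_g)$ is a cycle if and only if
\[
y\,m_{g\deg y}=m_g\,y\qquad(y\in X\cup\{t\}).
\]
Here $\deg m_g=g^{-1}a\zeta^{-1}g$. For a cycle, $\eps(m_g)$ is independent of $g$. As $K(Q)$ has no boundaries in dimension $d+1$, the cycle has nonzero image exactly when this constant is nonzero.
\end{proof}

\begin{proposition}\label{descent}
Let $a\in Z(\Lambda)$. If $a^p\zeta^{-1}$ is liftable, then so is $a\zeta^{-1}$.
\end{proposition}

\begin{proof}
Let $D$ be the $p$-fold edgewise subdivision of $C(a^p)$. Thus $D_i=C_{p(i+1)-1}(a^p)$, and the $l$-th face deletes the vertices whose index is $l$ modulo $i+1$. Rotation by $i+1$ places is a simplicial automorphism $\sigma$ of $D$ with $\sigma^p=1$. We use two facts from \cite[Section 1]{BHM}. Subdivision preserves homology, naturally in the simplicial object. Also, $\sigma$ acts trivially on homology, being part of a circle action.

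\emph{Step 1.} Let $\Omega$ be the set of $p$-tuples of elements of $\Gamma$ up to cyclic permutation. It is a free $\Lambda$-set, since $\Lambda$ is torsion-free. The subdivision of $K(\Gamma)$ is $K(\Gamma^p)$. Compose the subdivision of $\eps$ with the $\Lambda$-map
\[
\Gamma^p\to\Omega,\qquad(h_0,\dots,h_{p-1})\mapsto[h_0,a^{-1}h_1,\dots,a^{1-p}h_{p-1}].
\]
We get $\eps':D\to K(\Omega)$. The rotation $\sigma$ replaces each tuple of vertices by $(h_1,\dots,h_{p-1},a^ph_0)$, which multiplies its image in $\Omega$ by $a$. Hence $\eps'\sigma=\eps'$. For a symbol $(g;w)$ of $C(a)$ we have
\begin{equation}\label{diag}
\eps'(g;w^{\otimes p})=\iota\eps(g;w),
\end{equation}
where $\iota$ is induced by the diagonal $\Gamma\to\Omega$. By the hypothesis and Lemma \ref{duality}, there is $\xi\in H_{d+1}(D)$ with $\eps'(\xi)\ne0$.

\emph{Step 2.} From now on we divide all complexes by their degenerate chains. Then $D$ is bounded, because its symbols have fixed total length. For $l\in\mathbb Z$ put $\rho_l=1-\sigma$ if $l$ is even, and $\rho_l=1+\sigma+\dots+\sigma^{p-1}=(1-\sigma)^{p-1}$ if $l$ is odd. We claim that $(g;w)\mapsto(g;w^{\otimes p})$ induces isomorphisms of complexes
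\begin{equation}\label{tate}
C(a)\cong\ker\rho_l/\im\rho_{l-1}.
\end{equation}
The map is $\mathbb F_p$-linear modulo $\im\rho_1$, and it commutes with each face. The basis $\{st^i:s\in S,\ i\ge0\}$ of $E$ gives a basis of $D$ which is permuted by $\sigma$. The right side of \eqref{tate} has as a basis the symbols fixed by $\sigma$. These have the form $(g;w^{\otimes p})$, with $\deg w\in\Lambda$ and $(\deg w)^p=(g^{-1}ag)^p$. Since $g^{-1}ag$ is central in the torsion-free group $\Lambda$, we get $\deg w=g^{-1}ag$. This proves the claim.

\emph{Step 3.} We show that $\xi$ is represented by a $\sigma$-invariant cycle. Let $\xi_0$ be any representative. Since $\sigma\xi=\xi$ and $H_i(D)=0$ for $i>d+1$, we can successively choose $\xi_l\in D_{d+1+l}$ with
\[
\partial\xi_{l}=\rho_{l-1}\xi_{l-1}\qquad(l\geq1).
\]
As $D$ is bounded, $\rho_j\xi_j=0$ for some $j$. Make all choices so that $j$ is minimal, and suppose $j>0$. Then $\xi_j$ is a cycle of $\ker\rho_j/\im\rho_{j-1}$ of dimension greater than $d+1$. By \eqref{tate} and Lemma \ref{duality} it is a boundary there, so $\xi_j=\partial\eta+\rho_{j-1}\eta'$. But then $\xi_{j-1}-\partial\eta'$ is killed by $\rho_{j-1}$ and can replace $\xi_{j-1}$. This contradicts minimality, so $j=0$.

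Under \eqref{tate} the invariant cycle $\xi_0$ corresponds to a cycle $\xi'$ of $C(a)$. Since $\eps'\rho_1=p\eps'=0$, equation \eqref{diag} gives $\iota\eps(\xi')=\eps'(\xi_0)$. This is not a boundary, so Lemma \ref{duality} applies.
\end{proof}

Applying the proposition repeatedly to powers of $b\zeta$, we obtain the following criterion for $b\in Z(L)$.
\begin{itemize}
\item[$(**)$] If $b^q\zeta^l$ is liftable for a power $q$ of $p$ and an integer $l$ with $q-l$ large enough, then $b$ is liftable.
\end{itemize}
Indeed, $\zeta^{q-1-l}$ is then liftable, and hence so is $(b\zeta)^q\zeta^{-1}$.

\begin{lemma}\label{abelian}
The group $L$ is free abelian of rank $d$, and every element of $B=\bar S\cap L$ is liftable. The monoid $B$ is finitely generated and invariant under conjugation by $G$, and $\bar S=B\Phi=\Phi B$ for a finite set $\Phi$.
\end{lemma}

\begin{proof}
Let $b\in Z(L)$ be the image of $s\in S$. We show that $b$ is liftable by moving a fixed loop past one factor $s$ at a time, as Bangert does for closed geodesics \cite{Ba}. Since $E[c^{-1}]=k\Gamma$, we can choose for each coset $g\in\Lambda\backslash\Gamma$ homogeneous elements $f_g,f'_g$ with $\eps=1$, such that $\deg f_g$ lies in this coset and $\deg(f'_gf_g)=\zeta^{el}$, with $l$ independent of $g$.

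For a generator $y$ of $E$ put $h=g\deg y$ and $\lambda=f_gyf'_h$. Then $\deg\lambda\in\Lambda$. By $(*)$ there is $l'$ such that, for all $g$ and $y$,
\[
f'_g\lambda c^{l'}=yf'_hc^{l+l'},\qquad\lambda sc^{l'}=s\lambda c^{l'},\qquad\lambda f_hc^{l'}=f_gyc^{l+l'}.
\]
For any $q\geq1$ the elements $m_g=f'_gs^qf_gc^{l+l'}$ satisfy
\[
y\,m_h=f'_g\lambda s^qf_hc^{l'}=f'_gs^q\lambda f_hc^{l'}=m_g\,y .
\]
So $b^q\zeta^{e(2l+l')}$ is liftable for all $q$, and $b$ is liftable by $(**)$.

Suppose that $L$ is not abelian. Being nilpotent, it contains a central commutator $z=[g,h]\ne1$. For $q=p^{2i}$ we have $z^q=[g^{p^i},h^{p^i}]$. By Lemma \ref{delta}, $z^q\delta^l\in\bar S\cap Z(L)$ for some $l=O(\sqrt q)$. This element is liftable, hence so is $z^q\zeta^{el}$. By $(**)$, $z$ is liftable. In particular $A_z=E_z\ne0$, so $z\in\bar S$. This is impossible, as $|z|=0$ and $z\ne1$.

Thus $L$ is abelian. Since $1$ is liftable, Lemma \ref{duality} shows that $\Lambda$ has rank $d+1$. If $b\in B$, liftability gives $A_{g^{-1}bg}\ne0$ for all $g$, so $B$ is invariant.

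Put $N=[G:L]$. A word of length at least $N$ has two prefixes of length at most $N$ in the same coset of $L$. So in $\bar S$ it equals $s_1bs_2=(s_1bs_1^{-1})s_1s_2$, with $b\in B$ and $1\le|b|\le N$. By induction $\bar S=B'\Phi$, where $B'$ is generated by the elements of $B$ of length at most $N$, and $\Phi$ consists of the elements of $\bar S$ of length less than $N$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{injective}
The map $S\to\bar S$ is injective.
\end{lemma}

\begin{proof}
Put $\bar A=k\bar S$. Let $b\ne1$ be a generator of $B$, with lifting family $m_g\in A$. The $m_g$ commute with each other, since their degrees lie in $L$. Their elementary symmetric functions are central in $A$, and $b$ is integral over the images of these. So $A$ has central elements $z_1,\dots,z_j$ of positive length, whose images generate a subalgebra of $kB$ over which $kB$ is finite. Let $\check C$ be the \v Cech complex of $\bar A$ on $z_1,\dots,z_j$. It is a complex of left $\bar A$-modules. It computes the local cohomology of the finite $kB$-module $\bar A$ at the graded maximal ideal, so its cohomology vanishes in large lengths.

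We claim that $H^d(\check C)$ is nonzero in length $-|\Delta|$. Put $I=\bar S\Delta\cap L$, so that $(kI)\Delta^{-1}$ is a direct summand of the left $kB$-module $\bar A$. Every element of $L$ is moved into $B$ by a power of $\delta$. Hence $B$ generates $L$, and $\delta$ is interior to the cone of $B$. For $a\in I$ we have $a^e\in B\delta$, because $\bar S\Delta=\Delta\bar S$. So the nonempty set $I$ consists of interior points. By \cite[Theorem 6.2.5]{BH}, the $d$-th local cohomology of $kI$ is the quotient of $kL$ by the localizations of $kI$ along the facets of the cone. None of these involves the element $1\in L$, which proves the claim.

For a graded left $A$-module $M$ put $H^i_\mm(M)=\varinjlim_l\Ext^i_A(A/A_{\ge l},M)$, where $A_{\ge l}$ is the part of length at least $l$. If some $z_i$ acts invertibly on $M$, all these groups vanish, since $z_i$ is nilpotent on $A/A_{\geq l}$. If $M$ vanishes in large lengths, it has an injective resolution by modules with the same property. Then $H^0_\mm(M)=M$ and the higher groups vanish. The two hypercohomology spectral sequences of $\check C$ therefore give
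\[
H^d_\mm(\bar A)\cong H^d(\check C).
\]

As $A$ has global dimension $d$, the map $H^d_\mm(A)\to H^d_\mm(\bar A)$ is onto. By Fact \ref{factCY}(2), $\Ext^d_A(M,A)\cong M^*\otimes_AU$ naturally in the finite-dimensional module $M$. So $H^d_\mm(A)$ is a shift of the graded dual $A^*$. It is faithful, and its part of length $-|\Delta|$ is a line contained in every nonzero graded submodule. By the claim this line survives in $H^d_\mm(\bar A)$, so the map is an isomorphism. But the kernel of $A\to\bar A$ kills $H^d(\check C)$. Hence this kernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
By Lemmas \ref{modp}, \ref{abelian} and \ref{injective}, $S=B\Phi=\Phi B$, where $B$ is a finitely generated commutative monoid and $\Phi$ is finite. So $kS$ is Noetherian for every field $k$. Over the original field it is a domain, by Fact \ref{factPI}.
\end{proof}

\section{The equivalence of the five conditions}\label{secequiv}

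We can now prove the results announced in Section 2.

\begin{proof}[Proof of the Main Theorem]
By Fact \ref{factI}, condition (\ref{m1}) implies all the others. Theorem \ref{cancel} gives (\ref{m5})$\Rightarrow$(\ref{m1}), Theorem \ref{regular} gives (\ref{m4})$\Rightarrow$(\ref{m3}), and Theorem \ref{noeth} gives (\ref{m3})$\Rightarrow$(\ref{m2}).

If (\ref{m2}) holds, then $S=S(X,r')$ for a solution $r'$. The orbits of $r$ on $X^2$ are the classes of words of length two which are equal in $S$, and so are the orbits of $r'$. These orbits have at most two elements. Hence $r=r'$, and (\ref{m1}) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first part follows from (\ref{m1})$\Leftrightarrow$(\ref{m4}). For the second, the algebra of a finite non-degenerate involutive quadratic set is always Noetherian \cite{JOV}, so we may apply (\ref{m1})$\Leftrightarrow$(\ref{m3}).
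\end{proof}

\section{Binomial algebras and the linear Yang-Baxter equation}\label{secbinomial}

In this section we allow coefficients. By a \emph{quadratic binomial algebra} we mean a quotient of $k\langle X\rangle$ by any set of relations $xy=c\,zt$ with $c\in k^\times$. The next theorem extends the description of the binomial skew-polynomial rings in \cite[Section 9]{GI04}. Removal of the coefficients by a cocycle twist is also used, in the Koszul case, in \cite{Bh}.

\begin{theorem}
For a quadratic binomial algebra $\Acal$ over any field, the following conditions are equivalent.
\begin{enumerate}
\item $\Acal$ is an Artin-Schelter regular domain.
\item $\Acal$, with its generators $X$, is a twisted monoid algebra $k^\tau S(X,r)$ for a solution $(X,r)$.
\end{enumerate}
In this case $\Acal$ is Noetherian and Koszul of global dimension $n$. Moreover, the linear map given by $R(x\otimes y)=c\,z\otimes t$, where $r(x,y)=(z,t)$ and $xy=c\,zt$ in $\Acal$, satisfies the braid relation.
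\end{theorem}

\begin{proof}
By Fact \ref{factI}, condition (2) implies (1) and the listed properties of $\Acal$.

Assume (1). Let $S=S(X,r)$ be the monoid obtained by erasing the coefficients. Then $\Acal$ is graded by $S$. Each component is spanned by one monomial $u_s$, which is nonzero because $\Acal$ is a domain. So $\Acal=k^\tau S$. If $ss'=ss''$, then $u_s(u_{s'}-cu_{s''})=0$ for some $c\in k^\times$, whence $s'=s''$. By symmetry $S$ is cancellative. Having polynomial growth, it satisfies the Ore conditions and has a group of quotients $G$. Inverting the monomials gives a twisted group algebra with a basis $u_g$, $g\in G$.

Order $G$ as in Section \ref{seccone}. A $G$-graded right $\Acal$-module $M$ is the same thing as a functor $g\mapsto M_g$ from this poset to vector spaces: for $g\le h$, the map $M_g\to M_h$ is multiplication by $u_g^{-1}u_h\in\Acal$. The functors corresponding to the free modules and to the shifts of the trivial module do not depend on $\tau$. So neither the minimal resolution of the trivial module, nor its $\Ext$ groups into free modules, depend on $\tau$. Hence $kS$ is regular, and $r$ is a solution by the Main Theorem.

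Finally, $R_{12}R_{23}R_{12}$ and $R_{23}R_{12}R_{23}$ send a word of length three to scalar multiples of one and the same word. Both preserve its image in $\Acal$, which is nonzero. So the two scalars agree.
\end{proof}

\end{document}
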